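\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\def\e{\varepsilon}
\def\p{\partial}
\def\n{\nabla}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\def\Sp{\mathbb{S}^1}
\def\J{\mathcal{J}}
\def\B{\mathcal{B}}
\def\U{\mathcal{U}}
\def\weak{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\title[Stable vortices in simply connected domains]{Existence results for stable Ginzburg-Landau vortices in simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^2$ be smooth, bounded and simply connected. Among maps with $|u|=1$ on $\p\Omega$ and with prescribed degree $d\neq0$, the energy $E_\e(u)=\frac12\int_\Omega|\n u|^2+\frac1{4\e^2}\int_\Omega(1-|u|^2)^2$ never attains its infimum. We prove that it may nevertheless have local minimizers: for every $d$ they exist in a suitable domain for all large $\e$, and their vortices can be placed near arbitrary given points. We also obtain stable vortices for the homogeneous Neumann problem in two situations: in a simply connected planar domain, for a radial polynomial potential having the same critical points as the quartic one, and on a flat immersed disc, for the quartic potential itself. The main tool is the construction of univalent maps $f$ for which $(1-|z|^2)^2|f'|^2$ concentrates on the unit circle according to a prescribed measure.
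\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^2\simeq\C$ be a smooth, bounded and simply connected domain. We study the \emph{local} minimizers of the Ginzburg-Landau energy
\[
E_\e(u)=\frac12\int_\Omega|\n u|^2+\frac1{4\e^2}\int_\Omega(1-|u|^2)^2
\]
in the class $\J:=\{u\in H^1(\Omega,\C)\,|\,|u|=1\text{ on }\p\Omega\}$ and in the whole space $H^1(\Omega,\C)$. There is no magnetic field, no pinning term, and the phase is free on the boundary. The question is whether the shape of $\Omega$ alone can hold a vortex in place.

We use the following conventions.
\begin{itemize}
\item $E_\infty(u)=\frac12\int|\n u|^2$ is the Dirichlet energy, $\D$ is the open unit disc and $\Sp=\p\D$.
\item For $u\in\J$, $\deg u=\frac1\pi\int_\Omega{\rm Jac}\,u\in\Z$ is the degree of the trace of $u$, and $\J_d=\{u\in\J\,|\,\deg u=d\}$.
\item A \emph{local minimizer} (or \emph{stable solution}) in a given class minimizes the energy in one of its $H^1$-neighborhoods in that class. The ones we construct do so even in an $L^2$-neighborhood.
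\item A continuous map $u$ \emph{has a vortex} in a disc $\Delta$ if $\Delta\cap\Omega$ contains a Jordan curve on which $u$ does not vanish and has non zero degree.
\end{itemize}

A local minimizer solves $-\Delta u=\e^{-2}u(1-|u|^2)$ in $\Omega$. In $\J$ it satisfies the \emph{semi-stiff} boundary conditions
\[
|u|=1,\qquad u\wedge\p_\nu u=0\qquad\text{on }\p\Omega,
\]
and in $H^1(\Omega,\C)$ it satisfies the Neumann condition $\p_\nu u=0$.

For the semi-stiff problem, stable vortices were discovered by Berlyand and Rybalko \cite{BeRy} in domains with a hole, where a current circulating around the hole keeps them inside. This mechanism is absent from simply connected domains, as pointed out by Lamy and Mironescu \cite{LaMi}. In such domains critical points are known \cite{BMRS,LaMi,Ro}, but to our knowledge the existence of non constant local minimizers was open. Our first theorem settles this question, in every degree.

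\begin{thm}\label{ThmSemi}
Let $d\in\N^*$, and let $a_1,\dots,a_d\in\R^2$ and $r>0$ be such that the discs $\overline{B(a_j,r)}$ are disjoint. There exist a bounded simply connected domain $\Omega\subset\R^2$ with analytic boundary and $\e_0>0$ such that, for every $\e>\e_0$, $E_\e$ has a local minimizer $u_\e$ in $\J$ with $\deg u_\e=d$.

The map $u_\e$ has exactly $d$ zeros, one in each disc $B(a_j,r)$, and its Jacobian is positive at each of them.
\end{thm}

\begin{remark}
Complex conjugation gives the negative degrees. If the positions of the vortices are not prescribed, a dilation of $\Omega$ gives an example for any fixed value of $\e$.
\end{remark}

For the Neumann problem, Jimbo and Morita \cite{JM94} proved that stable solutions in a convex domain are constant. Their argument applies to the energy
\[
E_W(u)=\int_\Omega\frac12|\n u|^2+W(u)
\]
for any smooth potential $W$. A result of Serfaty \cite{Se} for small $\e$ suggests that, in the plane and for potentials of Ginzburg-Landau type, convexity might be replaced by simple connectivity. Our second theorem shows that this is false in that generality.

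\begin{thm}\label{ThmNeu}
Let $d$, $a_j$ and $r$ be as in Theorem \ref{ThmSemi}. There exist a smooth bounded simply connected domain $\Omega\subset\R^2$, numbers $\e,K>0$ and $p\in\N^*$ such that, for
\begin{equation}\label{DefW}
W(u)=\frac1{4\e^2}(1-|u|^2)^2+K(1-|u|^{2p})^2,
\end{equation}
the energy $E_W$ has a local minimizer in $H^1(\Omega,\C)$ with a vortex in each disc $B(a_j,r)$.
\end{thm}

\begin{remark}
The potential \eqref{DefW} does not depend on $x$. It is strictly decreasing in $|u|$ on $[0,1]$ and strictly increasing on $[1,\infty[$, with non degenerate extrema at $|u|=0$ and $|u|=1$. In particular there is no second well, which is what produces the classical stable solutions in dumbbells \cite{Ma}.
\end{remark}

Theorem \ref{ThmNeu} does not cover $K=0$, and we do not know whether the quartic potential admits stable Neumann vortices in a simply connected planar domain. It does if the domain is allowed to overlap itself.

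\begin{thm}\label{ThmImm}
Let $d\in\N^*$. There is an entire function $f$, with $f'\neq0$ everywhere, such that the Ginzburg-Landau energy of the flat disc $(\D,|f'|^2|dz|^2)$, namely
\[
\frac12\int_\D|\n u|^2+\frac14\int_\D|f'|^2(1-|u|^2)^2,
\]
has a local minimizer in $H^1(\D,\C)$ which does not vanish on $\{|z|=1/4\}$ and has degree $d$ on this circle.
\end{thm}

Let us describe the proof of Theorem \ref{ThmSemi}. We pass from $\e=\infty$ to large $\e$ by means of a strict energy inequality, a method used for global minimizers in annular domains by Dos Santos and Rodiac \cite{DSR}. Here the minimization takes place in an $L^2$-neighborhood, as in Kohn and Sternberg \cite{KS}. If $\Omega=f(\D)$, the problem reduces to finding a local minimum of $\int_\D|f'|^2(1-|B|^2)^2$ among Blaschke products $B$. The new ingredient is Proposition \ref{PropKey}. By attaching to a disc a succession of larger and larger lobes through thin channels, we can add to this reduced energy, up to a small error, the term $\int_{\Sp}|B'|^2\,{\rm d}\nu$ for an \emph{arbitrary} positive measure $\nu$. Every Blaschke product is the minimizer of such a term.

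Section \ref{SecBasic} contains preliminaries and a review of the literature. Theorems \ref{ThmSemi}, \ref{ThmNeu} and \ref{ThmImm} are proved in Sections \ref{SecSemi}, \ref{SecNeu} and \ref{SecImm}.

\section{Some preliminary results and earlier work}\label{SecBasic}

\subsection{Conformal coordinates and Blaschke products}
Let $\U$ be the set of maps which are holomorphic and injective in a neighborhood of $\overline\D$. If $\Omega=f(\D)$ with $f\in\U$, composition with $f$ transforms $E_\e$ into
\[
E^f_\e(u)=E_\infty(u)+\frac1{4\e^2}F_f(u),\qquad F_f(u)=\int_\D|f'|^2(1-|u|^2)^2 .
\]
In the proofs, $\J$ and $\J_d$ refer to $\D$. The set $\J$ is sequentially weakly closed in $H^1$, and for $u\in\J$ we have
\begin{equation}\label{Bogo}
E_\infty(u)=\pi\deg u+2\int_\D|\p_{\bar z}u|^2=-\pi\deg u+2\int_\D|\p_zu|^2 .
\end{equation}
We write $\B_d\subset\J_d$ for the set of Blaschke products
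\[
B(z)=\alpha\prod_{j=1}^d\frac{z-b_j}{1-\overline{b_j}z},\qquad\alpha\in\Sp,\ b_j\in\D .
\]
The next lemma is classical, see \cite{BN2,BMRS}.

\begin{lem}\label{LemVar}
If $v_1,v_2\in\J$ are harmonic, then
\[
\Big\|\sqrt{1-|v_1|^2}-\sqrt{1-|v_2|^2}\Big\|_{L^\infty(\D)}\leq\|\n(v_1-v_2)\|_{L^2(\D)} .
\]
The holomorphic maps of $\J_d$ are the elements of $\B_d$.
\end{lem}

\begin{proof}
For $v\in H^1(\D,\C)$ harmonic, let $V_z(v)$ be the $L^2(\Sp)$-norm of $v-v(z)$ for the harmonic measure seen from $z$. This is a seminorm, and $V_z(v)^2=1-|v(z)|^2$ if $v\in\J$. Fourier series give $V_0(v)\leq\|\n v\|_{L^2}$, and by conformal invariance the same bound holds for $V_z$. This proves the inequality.

Approximating $v$ by harmonic polynomials, we also see that $V_z(v)\to0$ as $|z|\to1$. Thus a holomorphic map of $\J$ has modulus tending to $1$ at the boundary, so it is a finite Blaschke product.
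\end{proof}

\subsection{The cost of changing the degree near a Blaschke product}
A dilation of $\Omega$ only modifies $\e$ and $K$. In Theorems \ref{ThmSemi} and \ref{ThmNeu} we may therefore assume that $\overline{B(a_j,r)}\subset\D$ for all $j$. We set $\Delta_j=B(a_j,r/2)$, we fix $B_0\in\B_d$ with zeros $a_1,\dots,a_d$, and we define
\[
\dist(u)=\min_{\alpha\in\Sp}\|u-\alpha B_0\|_{L^2(\D)} .
\]
The truncation $u\mapsto u/\max(1,|u|)$ increases neither $\dist(u)$ nor any of the energies used below. All our minimizers will thus be chosen with $|u|\leq1$.

The first assertion of the next lemma is a form of the Price Lemma of Berlyand and Mironescu \cite{BeMi}.

\begin{lem}\label{LemEta}
There is $\eta\in]0,1[$ such that the following holds whenever $\dist(u)\leq\eta$.
\begin{enumerate}
\item If $u\in\J$ and $\deg u\neq d$, then $E_\infty(u)\geq\pi d+\pi/2$.
\item If $u\in\J$, then $E_\infty(u)\geq\pi d$, with equality only if $u\in\B_d$.
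\item If $|u|\leq1$ and $|\Delta u|\leq1$ in $\D$, then $u$ does not vanish on $\p\Delta_j$ and has degree $1$ on $\p\Delta_j$, for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\int_\D|B_0'|^2=\pi d$, there is $\xi\in C_c^\infty(\D,\C)$ with $\|\xi\|_{L^2}=1$ and $|\int B_0'\xi|^2>\pi(d-1/4)$. An integration by parts gives
\[
\|\p_zu\|_{L^2}\geq\Big|\int_\D u\,\p_z\xi\Big|\geq\Big|\int_\D B_0'\xi\Big|-\eta\|\p_z\xi\|_{L^2}.
\]
Hence $\int|\p_zu|^2\geq\pi(d-1/4)$ if $\eta$ is small. Assertion (1) now follows from the second formula in \eqref{Bogo} if $\deg u<d$, and from the first one if $\deg u>d$.

Assertion (2) follows from (1), \eqref{Bogo} and Lemma \ref{LemVar}. In (3), interior estimates give a uniform bound for $\n u$ near $\p\Delta_j$. For small $\eta$ we thus have $|u-\alpha B_0|<|B_0|$ on $\p\Delta_j$ for some $\alpha\in\Sp$.
\end{proof}

We fix this $\eta$ in Sections \ref{SecSemi} and \ref{SecNeu}. By (3), every $B\in\B_d$ with $\dist(B)\leq\eta$ has one simple zero in each $\Delta_j$ and no other zero. In particular these $B$ form a compact family.

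\subsection{Some known results: the semi-stiff problem}
In a simply connected domain $\inf_{\J_d}E_\e=\pi|d|$, and this infimum is not attained if $d\neq0$ and $\e<\infty$ \cite{BeMi}. Berlyand, Mironescu, Rybalko and Sandier \cite{BMRS} obtained mountain pass solutions of degree one for large $\e$. For small $\e$, solutions were constructed from critical points of renormalized energies in \cite{LaMi,Ro}.

In annular domains, global minimizers with prescribed degrees may or may not exist \cite{BeMi,DSR}. In multiply connected domains, local minimizers with vortices exist for small $\e$ \cite{BeRy,Dos}. Their vortices tend to the boundary as $\e\to0$.

\subsection{Some known results: the Neumann problem}
Stable solutions are constant in convex domains \cite{JM94}. The same holds in a fixed simply connected planar domain for small $\e$, for solutions with energy $O(|\ln\e|)$ \cite{Se}. Stable solutions without zeros exist in domains with non trivial topology \cite{JMZ,RS}. Stable solutions with zeros are known in dimension at least three \cite{Da,JM96}, and in the disc when the equation has a suitable variable coefficient \cite{JM99}. In these terms, Theorem \ref{ThmImm} says that the coefficient can be the conformal factor of a flat metric.

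\section{Existence result for the semi-stiff problem}\label{SecSemi}

In this section we prove Theorem \ref{ThmSemi}. We construct the domain, derive a strict inequality \eqref{H} for large $\e$, and then locate the zeros of the resulting local minimizers.

\subsection{The key argument}
For $g=\sum_kg_kz^k$ holomorphic in $\D$, let $\mu_g$ be the measure with density $(1-|z|^2)^2|g'|^2$ in $\D$. Its total mass is
\begin{equation}\label{Mass}
M(g)=\sum_{k\geq1}\frac{2\pi k}{(k+1)(k+2)}|g_k|^2\in[0,\infty].
\end{equation}
Weak convergence of measures is understood in the duality with $C(\overline\D)$.

\begin{lem}\label{LemLobe}
Let $f\in\U$, $\zeta\in\Sp$ and $s>0$. There is $(f_n)_n\subset\U$ such that $f_n\to f$ locally uniformly in $\D$ and $\mu_{f_n}\weak\mu_f+s\delta_\zeta$.
\end{lem}

\begin{proof}
{\bf Step 1.} Attaching a half-plane.

Let $\Omega=f(\D)$ and let $\Pi$ be an open half-plane with $\overline\Pi\cap\overline\Omega=\emptyset$. We join $f(\zeta)$ to $\p\Pi$ by a smooth simple arc $\gamma$ which meets $\overline\Omega\cup\overline\Pi$ only at its endpoints, and transversally. Thickening $\gamma$, we get a simply connected domain $\Omega_n\supset\Omega\cup\Pi$ such that $\Omega_n\setminus(\Omega\cup\Pi)$ lies within distance $1/n$ of $\gamma$. For large $n$ there are closed arcs $J_n\subset\Sp$, shrinking to $\zeta$, such that $f(\Sp\setminus J_n)\subset\p\Omega_n$.

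Let $g_n:\D\to\Omega_n$ be the conformal map with $g_n(0)=f(0)$ and $g_n'(0)/f'(0)>0$. We have $\Omega\subset\Omega_n$, and each point of $\p\Omega$ is a limit of points of $\p\Omega_n$. By Carath\'eodory's kernel theorem \cite[Theorem 1.8]{Po}, $g_n\to f$ locally uniformly in $\D$.

\medskip
\noindent{\bf Step 2.} For every compact $L\subset\overline\D\setminus\{\zeta\}$, $g_n'\to f'$ uniformly in $L\cap\D$.

The maps $\chi_n=g_n^{-1}\circ f:\D\to\D$ are injective, fix $0$, and converge locally uniformly to the identity. Moreover $|\chi_n|$ tends to $1$ at every point of $\Sp\setminus J_n$. By reflection, $\chi_n$ extends holomorphically to $\C\setminus J_n$, with $\chi_n(z)=1/\overline{\chi_n(1/\bar z)}$ for $|z|>1$.

For large $n$ we have $\chi_n(B(0,1/2))\supset B(0,1/4)$. By injectivity, $|\chi_n|\geq1/4$ in $\D\setminus B(0,1/2)$, and so $|\chi_n|\leq4$ in $B(0,2)\setminus J_n$. By Vitali's theorem, $\chi_n\to{\rm Id}$ locally uniformly in $B(0,2)\setminus\{\zeta\}$.

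For $w\in L\cap\D$ and large $n$, Rouch\'e's theorem gives $z_n(w)$ with $\chi_n(z_n(w))=w$ and $z_n(w)\to w$, uniformly in $w$. Since $|\chi_n|\geq1$ outside $\D$, we have $z_n(w)\in\D$. Hence $g_n'(w)=f'(z_n(w))/\chi_n'(z_n(w))\to f'(w)$ uniformly.

\medskip
\noindent{\bf Step 3.} We have $M(g_n)=\infty$.

We choose coordinates in which $\Pi=\{{\rm Im}\,x>0\}$. The Schwarz-Pick lemma for $g_n^{-1}:\Pi\to\D$ gives $c_n>0$ such that
\[
1-|g_n^{-1}(x)|^2\geq c_n\Big(1-\Big|\frac{x-i}{x+i}\Big|^2\Big)=\frac{4c_n\,{\rm Im}\,x}{|x+i|^2}\qquad\text{in }\Pi .
\]
The right hand side is not in $L^2(\Pi)$, while $M(g_n)=\int_{\Omega_n}(1-|g_n^{-1}|^2)^2$.

\medskip
\noindent{\bf Step 4.} Conclusion.

By \eqref{Mass} and Step 3, the function $\rho\mapsto M(g_n(\rho\,\cdot))$ increases continuously from $0$ to $\infty$ on $[0,1[$. We choose $\rho_n$ such that $f_n:=g_n(\rho_n\,\cdot)\in\U$ satisfies $M(f_n)=M(f)+s$. For fixed $\rho<1$ we have $M(g_n(\rho\,\cdot))\to M(f(\rho\,\cdot))\leq M(f)$, and therefore $\rho_n\to1$.

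By Step 2, $f_n'\to f'$ uniformly on compact subsets of $\overline\D\setminus\{\zeta\}$. Any weak limit of $(\mu_{f_n})_n$ thus agrees with $\mu_f$ outside $\zeta$. Since it has mass $M(f)+s$, it is $\mu_f+s\delta_\zeta$.
\end{proof}

\begin{prop}\label{PropKey}
Let $f_0\in\U$ and let $\nu$ be a finite positive measure on $\Sp$. There is $(f_n)_{n\geq1}\subset\U$ such that $f_n\to f_0$ locally uniformly in $\D$ and $\mu_{f_n}\weak\mu_{f_0}+\nu$.
\end{prop}

\begin{proof}
Consider the pairs formed by a holomorphic function in $\D$ and a finite positive measure on $\overline\D$. With locally uniform convergence and weak convergence, they form a metrizable space. Let $\mathcal C$ be the closure of $\{(f,\mu_f)\,|\,f\in\U\}$.

The map $(f,\mu)\mapsto(f,\mu+s\delta_\zeta)$ is continuous, so by Lemma \ref{LemLobe} it sends $\mathcal C$ into itself. Hence $(f_0,\mu_{f_0}+\nu)\in\mathcal C$ when $\nu$ has finite support, and then for every $\nu$ by density.
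\end{proof}

\subsection{Consequences of the key argument: a strict inequality}

\begin{prop}\label{PropH}
There is $f\in\U$ such that $f(\overline{\Delta_j})\subset B(a_j,r)$ for all $j$ and such that, for all sufficiently large $\e$,
\begin{equation}\tag{H}\label{H}
E^f_\e(u)>E^f_\e(B_0)\qquad\text{for every }u\in\J\text{ with }\eta/2\leq\dist(u)\leq\eta .
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1.} Choice of $f$.

For $B\in\B_d$ with zeros $b_1,\dots,b_d$ we set
\[
k_B(z)=\frac{1-|B(z)|^2}{1-|z|^2}=\sum_{j=1}^d\frac{1-|b_j|^2}{|1-\overline{b_j}z|^2}\prod_{l<j}\Big|\frac{z-b_l}{1-\overline{b_l}z}\Big|^2 .
\]
This is a continuous function of $(b_1,\dots,b_d,z)\in\D^d\times\overline\D$, and
\[
F_f(B)=\int k_B^2\,{\rm d}\mu_f .
\]
On $\Sp$ it is a sum of Poisson kernels:
\[
k_B(e^{i\theta})=d+2\,{\rm Re}\sum_{l\geq1}\Big(\sum_{j=1}^d\overline{b_j}^{\,l}\Big)e^{il\theta}.
\]
Thus $k_B|_{\Sp}$ has mean value $d$. It also determines the power sums of the zeros, hence $B$ up to a constant factor.

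We take ${\rm d}\nu={\rm d}\theta/k_{B_0}$. Since $\int_{\Sp}(k_B-k_{B_0})\,{\rm d}\theta=0$, we get
\begin{equation}\label{Square}
\int k_B^2\,{\rm d}\nu-\int k_{B_0}^2\,{\rm d}\nu=\int(k_B-k_{B_0})^2\,{\rm d}\nu .
\end{equation}
On the compact family $\mathcal S=\{B\in\B_d\,|\,\eta/2\leq\dist(B)\leq\eta\}$, the right hand side has a positive lower bound. Hence, for some large $\lambda>0$,
\[
\int(k_B^2-k_{B_0}^2)\,{\rm d}(\mu_{\rm Id}+\lambda\nu)\geq1\qquad\text{for all }B\in\mathcal S.
\]
We apply Proposition \ref{PropKey} to $f_0={\rm Id}$ and $\lambda\nu$. The functions $k_B^2$, $B\in\mathcal S$, form a compact subset of $C(\overline\D)$, so their integrals converge uniformly. For large $n$, the map $f=f_n$ therefore satisfies $f(\overline{\Delta_j})\subset B(a_j,r)$ and
\begin{equation}\label{Hinfty}
F_f(B)>F_f(B_0)\qquad\text{for all }B\in\mathcal S .
\end{equation}

\medskip
\noindent{\bf Step 2.} A compactness property.

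Let $\e_n\to\infty$, and let $u_n\in\J$ satisfy $\dist(u_n)\leq\eta$ and $E^f_{\e_n}(u_n)\leq E^f_{\e_n}(B_0)$. By Lemma \ref{LemEta}(2) we have $E_\infty(u_n)\geq\pi d=E_\infty(B_0)$. It follows that
\[
F_f(u_n)\leq F_f(B_0)\qquad\text{and}\qquad E_\infty(u_n)\to\pi d.
\]
Up to a subsequence, $u_n\weak B$ in $H^1$, with $B\in\J$, $\dist(B)\leq\eta$ and $E_\infty(B)\leq\pi d$. Lemma \ref{LemEta}(2) gives $B\in\B_d$ and $E_\infty(B)=\pi d$. Hence
\begin{equation}\label{Compact}
u_n\to B\in\B_d\ \text{ strongly in }H^1,\qquad F_f(B)\leq F_f(B_0).
\end{equation}

If \eqref{H} failed along a sequence $\e_n\to\infty$, we could take $\dist(u_n)\geq\eta/2$. Then $B\in\mathcal S$, and \eqref{Compact} would contradict \eqref{Hinfty}.
\end{proof}

\subsection{Local minimizers and their behavior as $\e\to+\infty$}

\begin{proof}[Proof of Theorem \ref{ThmSemi}]
Let $f$ be given by Proposition \ref{PropH} and let $\Omega=f(\D)$. By the direct method, $E_\e^f$ has a minimizer $u_\e$ in $\{u\in\J\,|\,\dist(u)\leq\eta\}$, with $|u_\e|\leq1$. For large $\e$, \eqref{H} gives $\dist(u_\e)<\eta/2$. Thus $u_\e$ is a local minimizer in $\J$. Since $E_\infty(u_\e)\leq\pi d+O(\e^{-2})$, Lemma \ref{LemEta}(1) gives $\deg u_\e=d$ for large $\e$.

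It remains to locate the zeros. It suffices to do so along a subsequence of an arbitrary sequence $\e\to\infty$. By \eqref{Compact} we may assume that $u_\e\to B$ in $H^1$, where $B\in\B_d$ has one simple zero in each $\Delta_j$.

As in \cite[Section 3.4]{DSR}, we compare $u_\e$ with the harmonic extension $v_\e$ of its trace. Since $|\Delta u_\e|\leq C\e^{-2}$, we have $u_\e-v_\e\to0$ in $C^1(\overline\D)$. Hence $v_\e\to B$ in $H^1$ and $u_\e\to B$ in $C^1_{\rm loc}(\D)$. By Lemma \ref{LemVar}, we also have $|u_\e|\to|B|$ uniformly in $\D$.

The last convergence confines the zeros of $u_\e$ to small neighborhoods of those of $B$. The $C^1$ convergence shows that each neighborhood contains exactly one zero, with positive Jacobian. The map $u_\e\circ f^{-1}$ has all the required properties.
\end{proof}

\section{Existence result for the Neumann problem}\label{SecNeu}

This section is devoted to Theorem \ref{ThmNeu}.

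\subsection{Strategy of the proof}
We attach many thin teeth to the domain of Theorem \ref{ThmSemi}. For large $K$, the second term of \eqref{DefW} forces $|u|\simeq1$ in the teeth. Since the teeth are disjoint, they leave the phase free. This imitates the semi-stiff conditions.

For large $p$, the same term is almost constant wherever $|u|$ stays away from $1$. It is therefore harmless in the original domain, provided that the region $\{|u|\simeq1\}$ does not spread out of the teeth. To prevent this we connect each tooth through a narrow neck, an idea familiar from the blocking of bistable fronts \cite{Ma,BBC}.

Let $f$ be given by Proposition \ref{PropH}. We fix $\ell\in]0,1[$ such that $f$ is holomorphic and injective near $\{|z|\leq e^{2\ell}\}$. On this disc, $m:=|f'|^2$ satisfies $0<m_0\leq m\leq m_1$. We fix $\e$ such that \eqref{H} holds and $\e^2\geq4m_1$.

There is $\sigma\in]0,1[$ such that, for $u\in H^1(\D,\C)$,
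\begin{equation}\label{Hsigma}
\left.\begin{array}{c}\eta/2\leq\dist(u)\leq\eta\\[2pt]\int_{\Sp}(1-|u|)^2\leq\sigma\end{array}\right\}\ \Longrightarrow\ E^f_\e(u)>E^f_\e(B_0)+\sigma .
\end{equation}
Indeed, a weak limit of counterexamples with $\sigma\to0$ would belong to $\J$ and contradict \eqref{H}.

The remaining parameters are $K$, the number $n$ of teeth, a small number $\delta$, and $p$. They will be chosen in this order. The constants $C,c_1,c_2$ below do not depend on any of them.

\subsection{The domain}
We write $z=e^{t+i\theta}$, with $t=-\infty$ at the origin. We set $b=n^{-2}$ and $\theta_j=2\pi j/n$. For large $n$ and $1\leq j\leq n$, the necks and the teeth are
\[
N_j=\{0\leq t\leq5b,\ |\theta-\theta_j|<b\},\qquad T_j=\{5b<t<\ell,\ |\theta-\theta_j|<1/n\}.
\]
We enlarge $\D\cup\bigcup_j(N_j\cup T_j)$ slightly near its corners. This gives a smooth simply connected domain $G=G_n$, invariant under the rotation of angle $2\pi/n$, such that
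\begin{itemize}
\item $G$ coincides with $\bigcup_jN_j$ in $\{b\leq t\leq4b\}$,
\item $G\subset\{t<b\}\cup\bigcup_j\{t<2\ell,\ |\theta-\theta_j|<2/n\}$.
\end{itemize}
The domain of Theorem \ref{ThmNeu} will be $\Omega=f(G)$. We also set
\[
T=\bigcup_jT_j,\quad I=G\cap\{t<2b\},\quad\Sigma=G\cap\{t=2b\},\quad R=G\cap\{2b<t<4b\}.
\]
In the variables $(t,\theta)$, the set $R$ consists of $n$ squares of side $2b$.

The necks are wide enough for the teeth to control the trace on $\Sp$.

\begin{lem}\label{LemTrace}
For large $n$, $2/n\leq\tau\leq\ell/2$ and $q\in H^1(G,\R)$, we have
\[
\int_{\Sp}q^2\leq\frac C\tau\int_Tq^2+C\Big(\tau+\frac{\ln^2n}n\Big)\int_G|\n q|^2 .
\]
\end{lem}

\begin{proof}
We work in the variables $(t,\theta)$. Let $q_j^-$ and $q_j^+$ be the averages of $q$ on the squares
\begin{gather*}
Q_j^-=\{-2\pi/n<t<0,\ |\theta-\theta_j|<\pi/n\},\\
Q_j^+=\{5b<t<5b+2/n,\ |\theta-\theta_j|<1/n\}.
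\end{gather*}
The trace and Poincar\'e inequalities give
\[
\int_{|\theta-\theta_j|<\pi/n}|q(0,\theta)-q_j^-|^2\,{\rm d}\theta\leq\frac Cn\int_{Q_j^-}|\n q|^2 .
\]

The rectangle $\{-2b<t<7b,\ |\theta-\theta_j|<b\}$ has a fixed shape, and its two end squares lie in $Q_j^-$ and $Q_j^+$. Each end square is linked to $Q_j^\pm$ by $O(\ln n)$ nested squares whose successive sides have ratio at most $2$. Applying the scale invariant Poincar\'e inequality at each step, we get
\[
|q_j^--q_j^+|^2\leq C\ln^2n\int_{Q_j^-\cup N_j\cup Q_j^+}|\n q|^2 .
\]

Finally, on an interval of length $\tau$ we have $\sup q^2\leq\frac2\tau\int q^2+2\tau\int(\p_tq)^2$. Using this on $]5b,5b+\tau[$ and integrating in $\theta$, we obtain
\[
\frac1n|q_j^+|^2\leq\frac C\tau\int_{T_j}q^2+C\tau\int_{T_j}|\n q|^2 .
\]
We combine the three estimates and sum over $j$.
\end{proof}

On the other hand, the necks are narrow enough for the following barrier to be much larger than their width. Let $A=G\cap\{|z|>1/2,\ t<4b\}$, and let $h\in H^1(A)$ solve
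\[
\begin{cases}
-\Delta h+h=0&\text{in }A,\\
h=1&\text{on }\{|z|=1/2\},\\
h=0&\text{on }G\cap\{t=4b\},\\
\p_\nu h=0&\text{on the rest of }\p A.
\end{cases}
\]
We have $0\leq h\leq1$. We extend $h$ to $G$ by $1$ in $\{|z|\leq1/2\}$ and by $0$ in $\{t\geq4b\}$.

\begin{lem}\label{LemBarrier}
There is $c_1\in]0,1[$ such that $h\geq c_1/n$ on $\Sigma$ for large $n$.
\end{lem}

\begin{proof}
We first note that $\int|\n h|^2\geq2$ for large $n$. Otherwise, along a subsequence, Lemma \ref{LemTrace} with $\tau=2/n$ would give $h\to0$ in $L^2(\Sp)$. Since $h=1$ on $\{|z|=1/2\}$, this forces $\liminf\int|\n h|^2\geq2\pi/\ln2>2$.

In $N_j\cap\{b<t\leq4b\}$ we have $\p_t^2h+\p_\theta^2h=e^{2t}h$. Even reflection across the two sides of the neck extends $h$ to a smooth solution for $|\theta-\theta_j|<3b$. Multiplying the equation in $A$ by $1-h$, we find that the outgoing flux satisfies
\[
\Phi:=-\int_{G\cap\{t=4b\}}\p_th\,{\rm d}\theta=\int_A|\n h|^2-\int_Ah(1-h)\geq2-\frac{|A|}4\geq1 .
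\]
By symmetry, each neck carries the flux $\Phi/n$.

The function $y(t)=\int_{|\theta-\theta_j|<b}h\,{\rm d}\theta$ is convex on $]b,4b]$, with $y(4b)=0$ and $y'(4b)=-\Phi/n$. Hence $y(2b)\geq2b/n$. In other words, the average of $h$ on $\Sigma\cap N_j$ is at least $1/n$. We conclude by Harnack's inequality in the rectangle $\{b<t<3b,\ |\theta-\theta_j|<3b\}$, whose shape does not depend on $n$.
\end{proof}

\subsection{An auxiliary minimization problem}
Let $w(\rho)=(1-\rho^{2p})^2$ and $\delta\in]0,1/4[$. Let $\chi:[0,\infty[\to[0,1]$ be smooth, equal to $1$ on $[0,1-2\delta]$ and to $0$ on $[1-\delta,\infty[$. We define $\tilde w\geq0$ by $\tilde w'=\chi w'$ and $\tilde w(1)=0$. We then set
\[
\Psi(z,\rho)=\frac{m(z)}{4\e^2}(1-\rho^2)^2+Km(z)\times\begin{cases}\tilde w(\rho)&\text{if }z\in I,\\w(\rho)&\text{if }z\in G\setminus I,\end{cases}
\]
and
\[
\tilde E(u)=\int_G\frac12|\n u|^2+\Psi(z,|u|).
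\]
Given $K$ and $\delta$, we always take $p$ so large that
\begin{equation}\label{Choicep}
4pKm_1(1-\delta)^{2p-1}\leq\delta\sigma/4 .
\end{equation}
Then $Km|\tilde w'|\leq\delta\sigma/4$ and $Km\tilde w\leq\delta\sigma/4$. Recall that $\tilde w'(\rho)=0$ for $\rho\geq1-\delta$ and that $\e^2\geq4m_1$. For $\rho\in[0,1]$ we deduce that
\begin{equation}\label{BoundsPsi}
0\leq-\p_\rho\Psi\leq1-\rho\ \text{ in }I,\qquad0\leq\Psi\leq\Lambda:=Km_1+1\ \text{ in }G\setminus I.
\end{equation}
Let $u$ minimize $\tilde E$ in $\{v\in H^1(G,\C)\,|\,\dist(v)\leq\eta\}$, with $|u|\leq1$. We set
\[
q=1-|u|.
\]

\begin{lem}\label{LemInside}
There is $K>0$ such that $\dist(u)<\eta/2$ for large $n$. The choice of $K$ and the threshold for $n$ do not depend on $\delta$ and $p$ satisfying \eqref{Choicep}.
\end{lem}

\begin{proof}
We define a competitor by $u^*=B_0$ in $\D$ and $u^*=B_0(e^{i\vartheta})$ in $G\setminus\D$. Here $\vartheta=\theta$ for $0\leq t\leq b$, and
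\[
\vartheta=\theta_j+(\theta-\theta_j)\big(1-n(t-b)\big)_+\qquad\text{for }t\geq b,\ |\theta-\theta_j|<2/n .
\]
Outside $\D$ we have $|u^*|=1$ and $|\n u^*|\leq C$. Moreover $\n u^*=0$ for $t>b+1/n$. Hence, for large $n$,
\begin{equation}\label{Upper}
E_\e^f(u|_\D)\leq\tilde E(u)\leq\tilde E(u^*)\leq E_\e^f(B_0)+\frac{\pi\delta\sigma}4+\frac Cn\leq E_\e^f(B_0)+\sigma .
\end{equation}

Since $w(|u|)\geq q^2$, this gives $\int_G|\n q|^2\leq C$ and $\int_Tq^2\leq C/K$. By Lemma \ref{LemTrace},
\[
\int_{\Sp}q^2\leq C\Big(\frac1{\tau K}+\tau+\frac{\ln^2n}n\Big).
\]
We choose $\tau$ small, then $K$ large, then $n$ large, so that the right hand side is at most $\sigma$. The conclusion follows from \eqref{Hsigma} and \eqref{Upper}.
\end{proof}

We now fix $K$, and hence $\Lambda$. Since the constraint is not saturated, $u$ solves the Euler-Lagrange equation of $\tilde E$ with the Neumann condition. In particular $u\in C^1(\overline G)$, and by \eqref{BoundsPsi} we have $|\Delta u|\leq q\leq1$ in $I$.

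Testing the equation with $\varphi u/\sqrt{|u|^2+s^2}$ and letting $s\to0$, we obtain Kato's inequality in the form
\begin{equation}\label{Super}
\int_I\n q\cdot\n\varphi+q\varphi\geq0\qquad\text{for }\varphi\in H^1(G),\ \varphi\geq0,\ \varphi=0\text{ in }G\setminus I .
\end{equation}

By Lemma \ref{LemEta}(3), $u$ has degree $1$ on each $\p\Delta_j$. It thus vanishes somewhere in $\Delta_1$. By the interior gradient bound, $q\geq1/2$ in a disc of fixed radius around this zero. The weak Harnack inequality in $\D$ \cite[Theorem 8.18]{GT}, applied to the non negative supersolution $q$, gives $c_2\in]0,\eta/4[$ such that
\begin{equation}\label{Center}
q\geq c_2\qquad\text{in }\{|z|\leq1/2\}.
\end{equation}

\subsection{A lower bound for $1-|u|$}
The next estimate is the main point of the proof, because it is uniform in $p$.

\begin{lem}\label{LemBlock}
For large $n$, independently of $\delta$ and $p$ satisfying \eqref{Choicep}, we have $q\geq c_1c_2/(2n)$ on $\Sigma$.
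\end{lem}

\begin{proof}
For $k\geq0$ we set
\[
\varphi=\varphi_k=(c_2h-k-q)_+,\qquad R_k=R\cap\{\varphi_k>0\}.
\]
By \eqref{Center}, $\varphi$ vanishes outside $A$. On $\{\varphi>0\}$ we have $|u|>3/4$. The map
\[
v=u\Big(1-\frac{\varphi}{\max(|u|,1/2)}\Big)
\]
belongs to $H^1(G,\C)$, has the same phase as $u$, and satisfies $1-|v|=q+\varphi$. It is admissible because $\|v-u\|_{L^2(\D)}\leq c_2\sqrt\pi<\eta/2$.

Lowering the modulus does not increase the energy of the phase. The minimality of $u$ and \eqref{BoundsPsi} therefore give
\[
0\leq\tilde E(v)-\tilde E(u)\leq\frac12\int_A\big(|\n(q+\varphi)|^2-|\n q|^2\big)+\int_I(q+\varphi)\varphi+\Lambda|R_k| .
\]
On $\{\varphi>0\}$ we have $q+\varphi=c_2h-k$. Hence the right hand side is at most
\[
c_2\int_A(\n h\cdot\n\varphi+h\varphi)-\frac12\int_A|\n\varphi|^2+\Lambda|R_k| .
\]
The first integral vanishes by the equation of $h$. We thus have
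\begin{equation}\label{Cacc}
\int_A|\n\varphi_k|^2\leq2\Lambda|R_k| .
\end{equation}

In each of the $n$ squares forming $R$, the function $\varphi_k$ vanishes on the side $\{t=4b\}$. The scale invariant Sobolev inequality $\|\varphi_k\|_{L^2}\leq C\|\n\varphi_k\|_{L^1}$ therefore holds in each square, and hence in $R$. For $k'>k$ we get from \eqref{Cacc}
\[
(k'-k)|R_{k'}|^{1/2}\leq\|\varphi_k\|_{L^2(R)}\leq C|R_k|^{1/2}\|\n\varphi_k\|_{L^2}\leq C\sqrt\Lambda\,|R_k| .
\]

We now use Stampacchia's iteration. With the last constant $C$, let $k_*=4C\sqrt{\Lambda|R|}$ and $k_l=(1-2^{-l})k_*$. By induction, $|R_{k_l}|\leq4^{-l}|R|$. Hence $|R_{k_*}|=0$. Since $|R|\leq Cn^{-3}$, this means that
\[
q\geq c_2h-C\sqrt\Lambda\,n^{-3/2}\qquad\text{in }R.
\]
By continuity the same inequality holds on $\Sigma$. We conclude with Lemma \ref{LemBarrier}.
\end{proof}

We now fix $n$ such that all the above estimates hold. Let $h_1$ solve $-\Delta h_1+h_1=0$ in $I$, with $h_1=1$ on $\Sigma$ and $\p_\nu h_1=0$ on the rest of $\p I$. This function is continuous in $\overline I$; at the endpoints of $\Sigma$ this follows by even reflection. It is positive in $\overline I$ by the strong maximum principle and Hopf's lemma. We fix
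\[
\delta=\frac{c_1c_2}{6n}\min_{\overline I}h_1,
\]
and finally $p$ satisfying \eqref{Choicep}. By \eqref{Super}, Lemma \ref{LemBlock} and the comparison principle, $q\geq\frac{c_1c_2}{2n}h_1$ in $I$. Therefore
\begin{equation}\label{Gap}
|u|\leq1-3\delta\qquad\text{in }I .
\end{equation}

\subsection{Return to the original energy and conclusion}
Let $W$ be given by \eqref{DefW}. Composition with $f$ transforms the energy $E_W$ on $\Omega=f(G)$ into
\[
E(v)=\int_G\frac12|\n v|^2+m\,W(v).
\]
The function $w-\tilde w$ is constant on $[0,1-2\delta]$. By \eqref{Gap}, $E-\tilde E$ is therefore constant on the set of maps with $\|v-u\|_{L^\infty}\leq\delta$. These maps satisfy $\dist(v)\leq\eta$, since $\delta<\eta/4$. Hence
\begin{equation}\label{Linf}
E(u)\leq E(v)\qquad\text{for }v\in H^1(G,\C)\text{ with }\|v-u\|_{L^\infty}\leq\delta .
\end{equation}
In particular $u$ is a critical point of $E$.

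We pass from \eqref{Linf} to minimality in an $L^2$-neighborhood by a variant of an argument of Brezis and Nirenberg \cite{BN1}. For $s>0$, let $v$ minimize $E$ under the constraint $\|v-u\|_{L^2(G)}\leq s$, with $|v|\leq1$. There is a multiplier $\lambda\geq0$ such that $\phi=v-u$ satisfies
\[
-\Delta\phi+\lambda\phi=m\big(\n W(u)-\n W(v)\big)\ \text{ in }G,\qquad\p_\nu\phi=0\ \text{ on }\p G .
\]
The right hand side is bounded by $L|\phi|$, with $L$ independent of $s$. By Kato's inequality and the comparison principle, $|\phi|\leq y$, where
\[
-\Delta y+y=(L+1)|\phi|\ \text{ in }G,\qquad\p_\nu y=0\ \text{ on }\p G.
\]
Since $H^2(G)\subset L^\infty(G)$, we get $\|\phi\|_{L^\infty}=O(s)$ as $s\to0$. For small $s$, \eqref{Linf} gives $E(u)\leq E(v)$.

Thus $u$ minimizes $E$ in an $L^2$-neighborhood. The map $u\circ f^{-1}$ is a local minimizer of $E_W$ in $H^1(\Omega,\C)$, and it has degree $1$ on each curve $f(\p\Delta_j)\subset B(a_j,r)$. This proves Theorem \ref{ThmNeu}.\qed

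\section{The quartic potential on an immersed disc}\label{SecImm}

We prove Theorem \ref{ThmImm}. When $f$ is not required to be injective, the weight $|f'|^2$ can impose $|u|=1$ in a whole annulus. The degree is then preserved as it is for permanent currents \cite{JMZ,RS}.

\medskip
\noindent{\bf Step 1.} The limiting problem.

Let $\mathbb A=\{1/2<|z|<1\}$ and $\mathcal K=\{u\in H^1(\D,\C)\,|\,|u|=1\text{ in }\mathbb A\}$. A map $u\in\mathcal K$ has zero Jacobian in $\mathbb A$. It therefore has the same degree $k(u)$ on all the circles $\{|z|=\rho\}$, $1/2\leq\rho\leq1$, and
\[
2\pi k(u)\ln2=\int_{\mathbb A}\frac{u\wedge\p_\theta u}{|z|^2}.
\]
This formula shows that $k(u)$ is continuous along weakly convergent sequences of $\mathcal K$.

Let $U=(2z)^d$ in $\{|z|\leq1/2\}$ and $U=e^{id\theta}$ in $\mathbb A$. If $k(u)=d$, the Cauchy-Schwarz inequality in $\mathbb A$ and \eqref{Bogo} in $B(0,1/2)$ give
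\[
E_\infty(u)\geq\pi d^2\ln2+\pi d=E_\infty(U).
\]
Equality holds only if $u\in\Sp U:=\{\alpha U\,|\,\alpha\in\Sp\}$. By the weak continuity of $k$, there is $\eta'>0$ with the following property: if $u\in\mathcal K$ lies within $L^2$-distance $\eta'$ of $\Sp U$ and $E_\infty(u)\leq E_\infty(U)$, then $k(u)=d$, and so $u\in\Sp U$.

\medskip
\noindent{\bf Step 2.} Choice of $f$ and conclusion.

Let $f_n$ be a primitive of $\frac1n\exp\big((2z)^n\big)$. Let $u_n$, with $|u_n|\leq1$, minimize $E_1^{f_n}$ among the maps of $H^1(\D,\C)$ within $L^2$-distance $\eta'$ of $\Sp U$. Since $|f_n'|\leq e/n$ in $\{|z|\leq1/2\}$, we have
\[
E_1^{f_n}(u_n)\leq E_1^{f_n}(U)=E_\infty(U)+O(n^{-2}).
\]
Up to a subsequence, $u_n\weak u$ in $H^1$, with $E_\infty(u)\leq E_\infty(U)$.

Fix $\rho\in]1/2,1[$ and let $S_n=\{\rho<|z|<1,\ \cos(n\theta)\geq1/2\}$. We have $\inf_{S_n}|f_n'|\to\infty$, and hence $\int_{S_n}(1-|u_n|^2)^2\to0$. The integrand converges in $L^1(\D)$. The indicator function of $S_n$ converges weakly-$*$ to $1/3$ in $\{\rho<|z|<1\}$. It follows that $|u|=1$ in this annulus.

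Thus $u\in\mathcal K$, and Step 1 gives $u\in\Sp U$. For large $n$ the constraint is not saturated, so $u_n$ is a local minimizer. Finally, $\Delta u_n\to0$ uniformly in $B(0,1/2)$. Hence $u_n\to u$ uniformly on $\{|z|=1/4\}$, and $u_n$ has degree $d$ on this circle for large $n$. We take $f=f_n$.\qed

\section{Comments and perspectives}

The domains of Theorem \ref{ThmSemi} are far from convex. Each use of Lemma \ref{LemLobe} adds a very large lobe, and the construction is not quantitative. We do not know whether the semi-stiff problem can have a non constant local minimizer, for finite $\e$, in a convex or star-shaped domain.

All the vortices in Theorem \ref{ThmSemi} have the same sign, because the local minimizers are close to holomorphic maps. It would be interesting to decide whether a stable solution in a simply connected planar domain can have vortices of both signs.

The proof of Theorem \ref{ThmNeu} needs a potential which is weak for $|u|\leq1-\delta$ and steep near $|u|=1$. The quartic potential does not have these two scales, so its case remains open in simply connected planar domains for general $\e$. Theorems \ref{ThmNeu} and \ref{ThmImm} do restrict the possible proofs of a non existence result. Such a proof cannot rely only on the symmetry and monotonicity of the potential, and it must use that the domain is embedded in the plane.

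\end{document}
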